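# A short proof of the Crooks–Röser compactification theorems for Poisson slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crooks and Röser used the wonderful compactification to construct log symplectic partial compactifications of Poisson slices. We give a short proof of their three main theorems. The defining equations are transverse to the boundary, which gives smoothness, normal crossings and density of the interior at once. Two block matrices then give the log symplectic property. The global results used in the original irreducibility proof are not needed. We also show that the Poisson slice is always dense in its partial compactification.

## 1. Setting and statement

We work over $\mathbb C$. Varieties are reduced and may be reducible. Poisson varieties are smooth and pure-dimensional. Let $G$ be a connected adjoint semisimple group of dimension $n$, with Lie algebra $\mathfrak g$ and Killing form $\langle\ ,\ \rangle$.

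Write $H_f=\{\cdot,f\}$, and let $V_a$ be the vector field generated by $a\in\mathfrak g$. A *Hamiltonian $G$-variety* has an invariant Poisson bivector $P$ and an equivariant map $\nu$ to $\mathfrak g$ with $H_{\nu^a}=V_a$, where $\nu^a=\langle\nu,a\rangle$.

On a Poisson variety $M$ of dimension $2m$, let $\mathrm{Pf}_M$ be the coefficient of $P^m$ in a local frame. Up to a unit, it is the Pfaffian of the matrix of brackets of any local coordinates. We write $\sim$ for equality up to a unit. The variety $M$ is *log symplectic* if it has an open dense symplectic leaf and $\mathrm{Pf}_M$ defines a reduced normal crossing divisor. For irreducible $M$ the second condition implies the first, since the complement of the divisor is connected.

### The log cotangent bundle

The following standard description is also the starting point of [CR]; see [DP], [Br, Example 2.5] and [B1, §§2.2, 3.1].

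The wonderful compactification $\overline G$ is the closure, in the Grassmannian of $n$-planes in $\mathfrak g\oplus\mathfrak g$, of the set of graphs $\{(\mathrm{Ad}_gy,y):y\in\mathfrak g\}$. It is smooth, and $D=\overline G\setminus G$ has simple normal crossings. Its log cotangent bundle is
$$E=\{(\gamma,y_1,y_2):\gamma\in\overline G,\ (y_1,y_2)\in\gamma\}.$$
Take local coordinates $z_j$ centred at a point of $\overline G$, with $D=\{z_1\cdots z_r=0\}$ and $r\ge0$. In the associated fibre coordinates $t_j$,
$$P_E=\sum_{j\le r}z_j\,\partial_{z_j}\wedge\partial_{t_j}+\sum_{j>r}\partial_{z_j}\wedge\partial_{t_j}.\tag{1}$$

Put $\rho_L=y_1$ and $\rho_R=y_2$. The left and right factors of $G\times G$ act on $E$ with moment maps $\rho_L$ and $-\rho_R$. The part of $E$ over $G$ is $T^*G=G\times\mathfrak g$, where
$$(g_1,g_2)\cdot(g,y)=(g_1gg_2^{-1},\mathrm{Ad}_{g_2}y),\qquad \rho_L=\mathrm{Ad}_gy,\qquad \rho_R=y.$$
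Since $T^*G$ is dense in the vector bundle $E$,
$$\chi(y_1)=\chi(y_2)\quad\text{for all }\chi\in\mathbb C[\mathfrak g]^G\text{ and }(\gamma,y_1,y_2)\in E.\tag{2}$$

### The construction

Fix an $\mathfrak{sl}_2$-triple $\tau=(\xi,h,\eta)$, possibly zero, with Slodowy slice $S=\xi+\mathfrak g_\eta$. Let $(X,\nu)$ be a Hamiltonian $G$-variety. Put
$$X_\tau=\nu^{-1}(S),\qquad W=\rho_R^{-1}(S)\subset E.$$
Both carry the Poisson transversal structure recalled in §2. In [CR], $W$ is denoted $\overline{G\times\mathcal S_\tau}$. The group $G$ acts on $W$ through the left factor.

Give $X\times W$ the bivector $P_X-P_W$ and the diagonal action, and put
$$\mu=\nu-\rho_L,\qquad Z=\mu^{-1}(0).$$
We say that $\overline X_\tau$ *exists* if there is a geometric quotient $q:Z\to\overline X_\tau$. We then write $\overline X_\tau^\circ$ for the image of the points with trivial stabilizer.

We use two terms as in [CR].

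- A *geometric quotient* is an affine surjection $q$ whose fibres are orbits, which sends invariant closed sets to closed sets, and whose target has structure sheaf $(q_*\mathcal O)^G$.
- A *fibrewise compactification* of a morphism is an extension of it, along an open embedding, that has projective fibres.

**Theorem A.** *The variety $W$ is irreducible and log symplectic. The inclusion $G\times S\to W$ is an equivariant symplectomorphism onto the open dense leaf. The moment map $\rho_L|_W$ extends the moment map $(g,y)\mapsto\mathrm{Ad}_gy$ of $G\times S$, and is a fibrewise compactification of it if $\tau$ is principal.*

**Theorem B.** *Suppose that $\overline X_\tau$ exists.*

1. *The map $x\mapsto q(x,e,\nu(x))$ embeds $X_\tau$ as a dense open subset of $\overline X_\tau$. The ring $\mathbb C[\overline X_\tau]$ has a unique Poisson bracket for which restriction to $X_\tau$ is a Poisson homomorphism.*
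2. *The subset $\overline X_\tau^\circ$ is open, smooth and Poisson, and contains $X_\tau$ as an open Poisson subvariety.*
3. *If $X$ is symplectic, every irreducible component $C$ of $\overline X_\tau^\circ$ is log symplectic, with open dense leaf $C\cap X_\tau$.*
4. *If $X$ is symplectic and $X_\tau$ is irreducible, then $\overline X_\tau^\circ$ is irreducible, with open dense leaf $X_\tau$.*

**Theorem C.** *Suppose that $\tau$ is principal and that $\overline X_\tau$ and $X/G$ exist as geometric quotients. Then $\overline X_\tau\to X/G$, $q(x,w)\mapsto[x]$, is a fibrewise compactification of $X_\tau\to X/G$.*

### Previous work

Apart from the strengthenings noted below, these are Theorems 1.6, 1.8 and 1.9 of Crooks and Röser [CR]. They extend Bălibanu's compactification of the universal centralizer [B1]. For principal $\tau$, the variety $W$ is related to Hessenberg varieties in [CR2] and [B1]. A multiplicative analogue of Poisson slices is developed in [B2], and log symplectic reduction is treated in [GLPR], [B1] and [LLSS]. I know of no proof of the three theorems other than that of [CR].

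The deepest step of that proof is the irreducibility of $W$ [CR, Theorem 3.14]. It uses:

- connectedness of the fibres of $(\rho_L,\rho_R)$, which [B1] derives from the normality of $\mathfrak g\times_{\mathfrak g/\!/G}\mathfrak g$ and Stein factorization;
- Slodowy's theorem that $S\to\mathfrak g/\!/G$ is faithfully flat;
- Premet's theorem that its fibres are irreducible;
- an irreducibility criterion for morphisms with equidimensional fibres.

The log symplectic assertions then use the log symplectic subvarieties of [GLPR] and the logarithmic Marsden–Weinstein theorem of [B1].

### What is new

The proof below uses none of those results, and no lemma of [CR].

- Irreducibility becomes a local matter: the boundary of $W$ is a divisor, so $G\times S$ is dense. Transversality to boundary strata appears in [CR, Proposition 3.2] and, for free reductions, in [B1, §3.1], but both papers prove irreducibility separately by the global route.
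- Each log symplectic assertion is read off from one block matrix.
- The comparison of the slice bracket with the reduced bracket comes down to the fact that functions on $G$ Poisson-commute in $T^*G$.

Theorem B is also stronger than the original. The density of $X_\tau$, the uniqueness of the bracket and the irreducibility in B(4) are not in [CR]. We prove B(3) for every component, whereas [CR, Theorem 4.15] treats the component containing an irreducible $X_\tau$.

### Classical results used

Besides the description of $E$ and textbook facts, we use the following.

- **Kostant** [K, Theorem 7]. If $\tau$ is principal, $\mathbb C[\mathfrak g]^G$ separates the points of $S$.
- **Matsushima** [M]. The stabilizer of a point with affine $G$-orbit is reductive.
- **Luna** [L]. If an affine $G$-variety $Y$ has a closed orbit with trivial stabilizer, then $Y\to Y/\!/G$ is an étale-locally trivial principal bundle over a neighbourhood of the image of that orbit.

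Kostant's theorem is used as in [CR]. Luna's theorem justifies the openness and smoothness of the free quotient, which [CR] takes as known. Matsushima's theorem is needed only for B(1), away from the free locus.

## 2. Linear algebra along a slice

Put $\mathfrak m=[\eta,\mathfrak g]=\mathfrak g_\eta^\perp$. The next lemma is the known fact that preimages of Slodowy slices are Poisson transversals [GG, §3], [FM]. We prove it by the usual highest-degree argument.

**Lemma 1.** *Let $M$ be a Hamiltonian $G$-variety with moment map $\nu$ or $-\nu$. Put $Y=\nu^{-1}(S)$ and $N_p=\{V_a(p):a\in\mathfrak m\}$ for $p\in Y$. Then $Y$ is smooth, and*
$$TM|_Y=TY\oplus N,\qquad P|_Y=P_Y+P_N,\tag{3}$$
*where $P_Y\in\Lambda^2TY$ and $P_N\in\Lambda^2N$, with $P_N$ nondegenerate.*

*Proof.* The equations of $Y$ are $f_a=\langle\nu-\xi,a\rangle$ for $a\in\mathfrak m$, and $H_{f_a}=\pm V_a$. At $p\in Y$, with $y=\nu(p)$, we have
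$$\{f_a,f_b\}(p)=\pm\langle[y,a],b\rangle.$$
We claim that this form on $\mathfrak m$ is nondegenerate.

Grade $\mathfrak g$ by the eigenvalues of $\mathrm{ad}_h$. The subspaces $\mathfrak m$ and $\mathfrak g_\eta$ are graded. By $\mathfrak{sl}_2$-theory, $\mathfrak g_\eta$ lies in degrees $\le0$, and
$$\mathfrak g_\eta\cap[\xi,\mathfrak g]=0=\mathfrak g_\xi\cap\mathfrak m.$$
Suppose that $a\neq0$ is in the radical, so that $[y,a]\in\mathfrak g_\eta$. Let $a_d$ be its nonzero component of highest degree. The component of $[y,a]$ in degree $d+2$ is $[\xi,a_d]$. It lies in $\mathfrak g_\eta\cap[\xi,\mathfrak g]=0$. Hence $a_d\in\mathfrak g_\xi\cap\mathfrak m=0$, a contradiction.

So, as $a$ runs over a basis of $\mathfrak m$, the $df_a$ are independent and the $H_{f_a}$ span a complement $N$ to their common kernel $TY$. Contraction of $P$ with the conormal vectors $df_a$ lands in $N$, so $P$ has no mixed term. The matrix of $P_N$ is $(\{f_a,f_b\})$, which is invertible. ∎

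By definition, $P_Y$ is the Poisson structure of the transversal $Y$, also called the Dirac bracket. If $M$ is symplectic, inverting (3) shows that it comes from the restricted symplectic form.

Call a function $u$ on $M$ *horizontal at $p\in Y$* if $du(p)$ kills $N_p$. We record three consequences of (3).

**(a)** A horizontal differential is determined by its restriction to $T_pY$. If $u$ is horizontal at $p$, then $H_u(p)=H_{u|_Y}(p)$. Every function on $Y$ has a local extension that is horizontal at $p$: add a suitable $f_a$ to any extension.

**(b)** If $z_1,\dots,z_r$ have independent differentials at $p$ and $H_{z_j}(p)=0$, then the same holds for their restrictions to $Y$. Indeed, $V_az_j=\pm\{z_j,f_a\}$ vanishes at $p$ for $a\in\mathfrak m$. So the $z_j$ are horizontal at $p$, and (a) applies.

**(c)** If $\dim M$ is even, then $\mathrm{Pf}_M|_Y\sim\mathrm{Pf}_Y$, because (3) is block diagonal and $P_N$ is invertible.

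## 3. Proof of Theorem A

Apply Lemma 1 to the right action on $E$. It shows that $W$ is smooth. At any $w\in W$, take coordinates as in (1). They give
$$H_{z_j}(w)=0\quad(j\le r),\qquad \mathrm{Pf}_E\sim z_1\cdots z_r.$$
By (b), the functions $z_1,\dots,z_r$ are part of a coordinate system on $W$ at $w$. By (c),
$$\mathrm{Pf}_W\sim z_1\cdots z_r.\tag{4}$$

Thus $\mathrm{Pf}_W$ defines a reduced simple normal crossing divisor, the preimage of $D$. Its complement $G\times S$ is therefore dense. Since $G\times S$ is irreducible, so is $W$. Hence $W$ is log symplectic with open leaf $G\times S$. The construction (3) is local, so the symplectic form on this leaf is the one restricted from $T^*G$.

The left action preserves $W$, $N$ and $P_E$, and hence $P_W$. The functions $\rho_L^a$ are invariant under the right action, so they are horizontal. By (a), $\rho_L|_W$ is a moment map. The action and the moment map visibly extend those of $G\times S$.

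Finally, let $\tau$ be principal and fix $y_1\in\mathfrak g$. By (2) and Kostant's theorem, all points of $W$ over $y_1$ have the same $y_2\in S$. So the fibre is a closed subvariety of $\overline G$, and is projective. ∎

## 4. Proof of Theorem B

Write $M=X\times W$ and $Q=\overline X_\tau$, with $Q^\circ=\overline X_\tau^\circ$. By Theorem A, $\mu$ is a moment map on $M$. Let $D_Z\subset Z$ be the preimage of $D$, and fix a basis $a_1,\dots,a_n$ of $\mathfrak g$.

### Step 1. The zero level is transverse to the boundary

Let $p=(x,w)\in Z$, with $w$ lying over $\gamma\in\overline G$. Take $z_1,\dots,z_r$ as in §3 and regard them as functions on $M$. By (b), their differentials at $p$ are independent and $H_{z_j}(p)=0$. We claim that
$$\mathfrak k=\{a\in\mathfrak g:\ d\mu^a(p)\in\operatorname{span}(dz_1(p),\dots,dz_r(p))\}$$
is zero.

If $a\in\mathfrak k$, then $V_a(p)=H_{\mu^a}(p)=0$. So $\mathfrak k\subset\operatorname{Lie}G_p$, which already proves the claim when $G_p$ is finite. In general, $\mathfrak k$ is an ideal of $\operatorname{Lie}G_p$, because $\mu$ is equivariant and $G$ preserves each component of $D$.

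We show that every $a\in\mathfrak k$ is nilpotent. For suitable constants $s_j$, the differential of $u=\rho_L^a-\sum s_jz_j$ vanishes on $T_wW$. As a function on $E$, $u$ is horizontal at $w$, so $du(w)=0$ by (a). On the fibre $\gamma$ of $E$, $u$ is the linear function $\langle y_1,a\rangle$, which must therefore vanish identically. Thus $(a,0)$ is orthogonal to $\gamma$ for the form
$$\langle y_1,y_1'\rangle-\langle y_2,y_2'\rangle.$$
By (2) with $\chi(y)=\langle y,y\rangle$, the $n$-plane $\gamma$ is isotropic, so it equals its orthogonal complement. Hence $(a,0)\in\gamma$. By (2) again, $\mathrm{ad}_a$ has the same characteristic polynomial as $0$, so $a$ is nilpotent.

The orbit $Gp$ is a fibre of the affine map $q$, so $G_p$ is reductive by Matsushima's theorem. A nonzero ideal of $\operatorname{Lie}G_p$ contains a nonzero central element or a simple factor. In either case it contains a nonzero semisimple element. Therefore $\mathfrak k=0$.

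The $d\mu^{a_i}$ and $dz_j$ are thus jointly independent at $p$. It follows that **$Z$ is smooth, $TZ=\ker d\mu$, and $D_Z$ is a reduced simple normal crossing divisor**. In particular, $Z\setminus D_Z$ is dense in $Z$.

### Step 2. The reduced bracket

This is the usual construction. Let $u,v$ be functions on an open subset of $Q$, and extend $q^*u,q^*v$ locally to functions $\tilde u,\tilde v$ on $M$. Along $Z$,
$$\{\tilde u,\mu^a\}=V_a\tilde u=0,\tag{5}$$
so $H_{\tilde u}$ is tangent to $Z$. The same holds for $H_{\tilde v}$. Hence $\{\tilde u,\tilde v\}|_Z$ depends on neither extension.

These local functions therefore glue, and the result is invariant because $G$ preserves the bracket of $M$. So
$$q^*\{u,v\}=\{\tilde u,\tilde v\}|_Z$$
defines a bracket on $\mathcal O_Q$. It inherits the Leibniz and Jacobi identities from $M$.

### Step 3. The interior is the Poisson slice

We have an isomorphism
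$$Z\setminus D_Z=\{(x,g,y):y\in S,\ \nu(x)=\mathrm{Ad}_gy\}\ \longrightarrow\ G\times X_\tau,\qquad (x,g,y)\mapsto(g,g^{-1}x).$$
It carries the action to left translation on $G$. So the open set $Q\setminus q(D_Z)$, which is the quotient of $Z\setminus D_Z$, is identified with $X_\tau$ by the map in B(1). It lies in $Q^\circ$, and it is dense in $Q$ by Step 1.

To compare brackets, fix $x\in X_\tau$ and put $w=(e,\nu(x))$. Extend two local functions on $X_\tau$ to functions $u,v$ on $X$ that are horizontal at $x$. In Step 2 we may take
$$\tilde u(x',g,y)=u(g^{-1}x'),\qquad \tilde v(x',g,y)=v(g^{-1}x').$$
Setting $\phi(g,y)=u(g^{-1}x)$ and $\psi(g,y)=v(g^{-1}x)$, we get
$$\{\tilde u,\tilde v\}_M(x,w)=\{u,v\}_X(x)-\{\phi,\psi\}_W(w).$$

By (a), the first term is the bracket of $X_\tau$. The derivative of $\phi$ at $w$ along the right action of $a\in\mathfrak m$ is $V_au(x)=0$, and likewise for $\psi$. So $\phi$ and $\psi$ are horizontal at $w$, and the second term can be computed in $T^*G$. There it vanishes, because $\phi$ and $\psi$ depend only on $g$.

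The two brackets on $X_\tau$ therefore agree. Since $X_\tau$ is dense, the restriction $\mathbb C[Q]\to\mathbb C[X_\tau]$ is injective, which gives uniqueness. This proves B(1).

### Step 4. The free locus

All orbits in $Z$ are closed. Luna's theorem, applied over affine open subsets of $Q$, shows that $Q^\circ$ is open and that $q$ is a principal $G$-bundle over it. Since $Z$ is smooth, so is $Q^\circ$. With Steps 2 and 3, this proves B(2).

Now let $X$ be symplectic, and let $p\in q^{-1}(Q^\circ)$. Choose local coordinates $u_l$ at $q(p)$, and put $\Pi=(\{u_k,u_l\})$. Since $G_p$ is trivial, there are functions $c_1,\dots,c_n$ near $p$ for which $A=(V_{a_j}c_i)$ is invertible.

The functions $(\mu^{a_i};\tilde u_l;c_i)$ are local coordinates on $M$. Indeed, the first group cuts out $Z$, the second cuts out the orbit in $Z$, and the third gives coordinates on the orbit. By equivariance of $\mu$ and (5), their matrix of brackets along $Z$ is
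$$\begin{pmatrix}0&0&-A^{T}\\0&q^*\Pi&*\\A&*&*\end{pmatrix}.$$
Its Pfaffian is $\pm\det A\cdot q^*\mathrm{Pf}(\Pi)$. Since $\mathrm{Pf}_X$ is a unit, (4) gives
$$q^*\mathrm{Pf}_{Q^\circ}\sim\mathrm{Pf}_M|_Z\sim z_1\cdots z_r.$$

So the zero scheme of $\mathrm{Pf}_{Q^\circ}$ pulls back to $D_Z\cap q^{-1}(Q^\circ)$. Over $Q^\circ$, the map $q$ is smooth and surjective with irreducible fibres. Hence this zero scheme is itself a reduced simple normal crossing divisor. By Step 3, its complement is $X_\tau$. The irreducible components of the smooth variety $Q^\circ$ are open, so B(3) follows.

If $X_\tau$ is irreducible, then so is $Q^\circ$, by density. This gives B(4). ∎

## 5. Proof of Theorem C

The invariant morphism $Z\to X\to X/G$ descends to $Q=\overline X_\tau$. By Step 3, it extends $X_\tau\to X/G$ along an open embedding. It remains to show that its fibre $\Phi$ over a point $[x]$ is projective.

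Let $F\subset Z$ be the fibre of $Z\to X$ over $x$. It is the fibre of $\rho_L|_W$ over $\nu(x)$, so it is projective by Theorem A. Each $G_x$-orbit in $F$ is the intersection of $F$ with a fibre of $q$. It is therefore both projective and affine, hence finite. So $G_x$ acts on $F$ through its finite component group $\Gamma$.

The variety $q^{-1}(\Phi)$ maps equivariantly to $Gx=G/G_x$ with fibre $F$, so it is the associated bundle $G\times^{G_x}F$. For every affine open $U\subset Q$ we get
$$\mathcal O(\Phi\cap U)=\mathcal O\big(q^{-1}(\Phi\cap U)\big)^G=\mathcal O\big(F\cap q^{-1}(U)\big)^\Gamma.$$
The first equality holds because $G$ is reductive, so invariant functions on a closed invariant subvariety of the affine variety $q^{-1}(U)$ extend invariantly.

Thus $\Phi=F/\Gamma$. The quotient of a projective variety by a finite group is projective. ∎
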